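\documentclass{article}

\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\diag}{\mathrm{diag}}

\title{The integral Chow ring of $\R_2$ via a group of order 16}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the formula of Cela and Iribar L\'opez for the integral Chow ring of the stack $\R_2$ of genus 2 Prym pairs, by identifying this ring with the Chow ring of the semidihedral group of order 16. The proof also covers characteristic 3.
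\end{abstract}

MSC 2020: 14C15 (primary), 14H10

\tableofcontents

\section{Introduction}

A Prym pair consists of a smooth projective curve and a line bundle of order two on it. In genus $2$, these pairs are parametrized by a stack $\R_2$, which is an \'etale cover of $\M_2$ of degree $15$.

Vistoli \cite{Vistoli} determined the integral Chow ring of $\M_2$ by writing this stack as a quotient of the space of squarefree binary sextics and finding the relations imposed by removing the discriminant. The same strategy has been applied to hyperelliptic curves \cite{EF}, to their Weierstrass points \cite{EH}, and to stable curves of genus $2$ \cite{Larson}.

The ring $\CH^*(\R_2)$ was found by Cela and Iribar L\'opez \cite{CIL}. They present $\R_2$ as the quotient of an open set of binary quartics by $G=\Gm^2\rtimes\Z/2\Z$ and start from Larson's calculation of $\CH^*(BG)$ \cite{Larson}. They then construct an equivariant envelope of the excluded locus out of eight maps, and compute the resulting pushforwards. Cela and Landi have extended this work to hyperelliptic Prym pairs \cite{CLI,CLII,CLIII}. In genus $2$, their first paper recovers the formula from the same presentation.

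We show here that the excluded locus need not be studied at all, provided $G$ is first replaced by a finite subgroup.

\subsection{Results and methods}

The subgroup is the following.

\begin{definition}\label{def:H}
Let $\zeta\in k$ be a primitive eighth root of unity, and let $H\subset\GL_2$ be generated by
$$
r=\begin{pmatrix}\zeta&0\\0&\zeta^3\end{pmatrix},\qquad
s=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
Since $srs=r^3$, this is the semidihedral group of order $16$. We write $V=k^2$ for its defining representation and $x,y$ for the coordinates on $V$.
\end{definition}

\begin{theorem}\label{thm:presentation}
There is an isomorphism $\R_2\cong[U/H]$, where $U$ is an invariant open subset of a three-dimensional representation of $H$, and $U$ contains the origin.
\end{theorem}

The proof, in \S\ref{sec:presentation}, amounts to putting a Prym pair in the normal form
$$
z^2=xy\,(x^4+ax^3y+bx^2y^2+cxy^3+y^4),
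$$
with the line bundle given by the difference of the points over $0$ and $\infty$. The origin $a=b=c=0$ is the Bolza curve, which is smooth. This has an immediate consequence: the map $\CH^*(BH)\to\CH^*(\R_2)$ is surjective because $U$ is open in a representation, and injective because $U$ has a fixed point.

In \S\ref{sec:chow} we compute $\CH^*(BH)$ from the action of $H$ on the plane $V$, and in \S\ref{sec:generators} we identify the generators. This gives the main theorem.

\begin{theorem}[{\cite[Theorem 4]{CIL} when $\operatorname{char}k\neq 2,3$}]\label{thm:main}
Let $k$ be algebraically closed with $\operatorname{char}k\neq2$. Then
$$
\CH^*(\R_2)=\frac{\Z[\lambda_1,\lambda_2,\gamma]}{(2\lambda_1,\ 2\gamma,\ 8\lambda_2,\ \gamma^2+\lambda_1\gamma,\ \lambda_1^2+\lambda_1\gamma)}.
$$
Here $\lambda_1,\lambda_2$ are the Chern classes of the Hodge bundle and $\gamma=c_1(\delta_*\cO_{\mathcal D})$, where $\delta:\mathcal D\to\R_2$ is the double cover whose fiber over $(C,\eta)$ is the unique effective divisor of $\omega_C\otimes\eta^\vee$.
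\end{theorem}

Our contribution is the reduction to $BH$. The description of $\eta$ by two Weierstrass points is classical (see \cite{Verra}), and placing them over $0$ and $\infty$ is also the first step of \cite{CIL}. We claim no novelty for the ring $\CH^*(BH)$: see \cite{EP} for the cohomology of $H$ and \cite[Chapter 13]{Totaro} for mod $2$ Chow rings of small $2$-groups. We nevertheless compute it in full, by the stratification method of \cite{Vezzosi,MV} and the usual device of restricting to abelian subgroups. Apart from basic facts on curves and equivariant Chow groups, the only result we quote is the description of $\M_2$ by sextics.

\medskip
\noindent\textbf{Assumptions on the characteristic}: throughout, $k$ is an algebraically closed field in which $2\neq0$.

\section{Presentation of \texorpdfstring{$\R_2$}{R2} as a quotient by a finite group}\label{sec:presentation}

\subsection{Definitions}

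We use the same stack as \cite{CIL}.

\begin{definition}
Consider triples $(C/S,\eta,\beta)$, where $C/S$ is a smooth proper family of genus $2$ curves, $\eta$ is a line bundle on $C$ which is non-trivial on every geometric fiber, and $\beta$ is a trivialization of $\eta^{\otimes2}$. An arrow is a cartesian square of curves that can be lifted to an isomorphism of the line bundles respecting the trivializations; the lift is not recorded. The \'etale stackification of this category is $\R_2$.
\end{definition}

Equivalently, an object of $\R_2$ is a curve $C/S$ with a nowhere zero section of $\Pic_{C/S}[2]$. Indeed, \'etale locally on $S$, such a section comes from a line bundle with trivial square, and two line bundles giving the same section are isomorphic. An isomorphism respects given trivializations of the squares up to a unit on $S$, and can be corrected by an \'etale local square root of that unit. In particular, $\R_2\to\M_2$ is finite \'etale of degree $2^4-1=15$.

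Let $\GL_2$ act on binary sextics by
\begin{equation}\label{eq:action}
(g\cdot f)(v)=\det(g)^2f(g^{-1}v),\qquad v=(x,y),
\end{equation}
and let $X$ be the open set of sextics with six distinct roots. Then
$$
\M_2\cong[X/\GL_2].
$$
This is due to Vistoli \cite{Vistoli}; for the statement over $\Z[1/2]$, see \cite[Examples 3.5 and Corollary 4.7]{AV}. The curve attached to $f$ is $C_f=\{z^2=f(v)\}\subset\PP(1,1,3)$, and $g$ acts on the family by
\begin{equation}\label{eq:curves}
C_f\to C_{g\cdot f},\qquad (v,z)\mapsto(gv,\det(g)z).
\end{equation}

\subsection{Pairs of Weierstrass points}

Let $Y\to X$ be the finite \'etale cover, of degree $\binom62=15$, parametrizing a sextic together with an unordered pair of distinct roots. The following argument is standard; compare \cite[\S1.2]{CLI}.

\begin{lemma}\label{lem:pairs}
We have $\R_2\cong[Y/\GL_2]$.
\end{lemma}

\begin{proof}
The two chosen roots determine a relative divisor $D\subset C$ consisting of two Weierstrass points. Locally on the base $\cO(2D)\cong\omega^{\otimes2}$, so $\eta=\omega(-D)$ defines a section of $\Pic[2]$. On a geometric fiber, $D$ is not a fiber of the canonical map. Hence $\eta$ is non-trivial, and $h^0(\cO(D))=1$ by Riemann--Roch, so that $\eta$ determines $D$. We obtain a fiberwise injective morphism $[Y/\GL_2]\to\R_2$ between finite \'etale covers of $\M_2$ of degree $15$. It is therefore an isomorphism.
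\end{proof}

\subsection{Proof of Theorem \ref{thm:presentation}}

If an algebraic group $L$ acts on a scheme $T$, and $T\to L/L_0$ is an equivariant map with fiber $T_0$ over the base point, then $T=L\times^{L_0}T_0$, and so
\begin{equation}\label{eq:slice}
[T/L]\cong[T_0/L_0].
\end{equation}
We apply this twice.

The variety of unordered pairs of distinct points of $\PP^1$ is $\GL_2/G$, where $G$ is generated by the diagonal torus and $s$. The fiber of $Y\to\GL_2/G$ over $\{0,\infty\}$ is the variety $Y_0$ of squarefree sextics
$$
f=f_1x^5y+f_2x^4y^2+f_3x^3y^3+f_4x^2y^4+f_5xy^5.
$$
Thus $\R_2\cong[Y_0/G]$, which is the presentation of \cite{CIL}.

Neither $x^2$ nor $y^2$ divides $f$, so we have a map $(f_1,f_5):Y_0\to\Gm^2$. By \eqref{eq:action}, the element $s$ exchanges $f_1$ and $f_5$, while $\diag(a,b)$ multiplies them by $a^{-3}b$ and $ab^{-3}$. The homomorphism $(a,b)\mapsto(a^{-3}b,ab^{-3})$ has kernel
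$$
\{b=a^3,\ a^8=1\}=\langle r\rangle,
$$
which is finite and reduced. Hence $G$ acts transitively on $\Gm^2$, and the stabilizer scheme of $(1,1)$ is $H$. By \eqref{eq:slice},
$$
\R_2\cong[U/H],\qquad U=\{f\in Y_0: f_1=f_5=1\}.
$$

Finally, $U$ is open in the affine space $F+N$, where
$$
F=xy(x^4+y^4),\qquad N=\langle x^4y^2,\ x^3y^3,\ x^2y^4\rangle.
$$
The group $H$ fixes $F$ and preserves $N$, so $f\mapsto f-F$ embeds $U$ equivariantly as an open subset of the representation $N$. Since $F$ is squarefree, the image contains the origin. \qed

\section{Computation of the Chow ring}\label{sec:chow}

We use the formal properties of the rings $\CH^*_H(T)=\CH^*([T/H])$ from \cite{EG}: homotopy invariance, excision and the projection formula. We also use that the zero scheme of a regular section of a vector bundle represents its top Chern class \cite[Proposition 14.1]{Fulton}, and that
$$
\CH^*(B\mu_n)=\Z[t]/(nt),\qquad \CH^*(B(\mu_2\times\mu_2))=\Z[u,v]/(2u,2v),
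$$
where $t,u,v$ are the first Chern classes of the standard characters \cite[Theorem 2.10 and Lemma 2.12]{Totaro}.

\subsection{Reduction to \texorpdfstring{$BH$}{BH}}

\begin{proposition}\label{prop:reduction}
Pullback along $\R_2\cong[U/H]\to BH$ is an isomorphism $\CH^*(BH)\cong\CH^*(\R_2)$.
\end{proposition}

\begin{proof}
The map $\CH^*(BH)=\CH^*_H(N)\to\CH^*_H(U)$ is surjective by excision. The origin gives a section $BH\to[U/H]$, and pullback along this section is a left inverse.
\end{proof}

\subsection{The relations}

Let $\Gamma$ be the non-trivial character of $H/\langle r\rangle$, and put $\chi=\det V\otimes\Gamma$. The table lists three characters of order two, each with a polynomial on $V$ that transforms by it.
$$
\begin{array}{c|rr|c}
 & r & s & \text{polynomial}\\ \hline
\chi & -1 & 1 & xy\\
\det V & -1 & -1 & x^4-y^4\\
\Gamma & 1 & -1 & x^8-y^8
\end{array}
$$
In $\CH^*(BH)$ we set
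$$
\beta_i=c_i(V),\qquad \gamma=c_1(\Gamma),\qquad \alpha=c_1(\chi)=\beta_1+\gamma.
$$
Proposition \ref{prop:interpretation} will show that this $\gamma$ agrees with the one in Theorem \ref{thm:main}.

\begin{lemma}\label{lem:relations}
We have $2\beta_1=2\gamma=0$ and $8\beta_2=\alpha\beta_1=\alpha\gamma=0$.
\end{lemma}

\begin{proof}
The first two relations hold because $\det V$ and $\Gamma$ have order two.

Let $E$ be a two-dimensional representation, and let $V\to E$ be an equivariant map given by coprime forms of degrees $d$ and $e$. This is a regular section of the bundle $E$ on $[V/H]$. It vanishes only at the origin, with multiplicity $de$. The origin has class $c_2(V)$, so
$$
c_2(E)=de\,\beta_2\quad\text{in }\CH^*_H(V)=\CH^*(BH).
$$
We apply this to three maps:
\begin{align*}
(y^3,\ x^3)&:V\to V, & \beta_2&=9\beta_2,\\
(xy,\ x^4-y^4)&:V\to\chi\oplus\det V, & \alpha\beta_1&=8\beta_2,\\
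(xy,\ x^8-y^8)&:V\to\chi\oplus\Gamma, & \alpha\gamma&=16\beta_2.
\end{align*}
The first is equivariant because $\zeta^9=\zeta$, and the other two are equivariant by the table. The lemma follows.
\end{proof}

\subsection{The generators}

Note that $r^4=-1$, so $H$ contains the four-group $K=\{\pm1,\pm s\}$.

\begin{lemma}\label{lem:generators}
The ring $\CH^*(BH)$ is generated by $\beta_1,\beta_2$ and $\gamma$.
\end{lemma}

\begin{proof}
Let $A$ be the subring they generate. By excision, $\CH^*_H(V\smallsetminus0)=\CH^*(BH)/(\beta_2)$. By induction on the degree, it is therefore enough to prove that $A$ surjects onto $\CH^*_H(V\smallsetminus0)$.

In $V\smallsetminus0$, consider the smooth invariant divisors
$$
Z_1=\{xy=0\},\qquad Z_2=\{x^4=y^4\},
$$
whose classes are $\alpha$ and $\beta_1$, and let $V^\circ$ be the complement of their union. The action is free outside $Z_2$. Indeed, no non-trivial power of $r$ has eigenvalue $1$; and if $r^js$ fixes $(x,y)\neq0$, then $x=\zeta^jy$ and $y=\zeta^{3j}x$, whence $\zeta^{4j}=1$ and $x^4=y^4$. We check that $A$ surjects onto the equivariant Chow ring of each of the three pieces.

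\begin{enumerate}
\item[(i)] Put $p=xy$ and $q=x^4+y^4$. In $k[x,y,p^{-1}]$, the invariants of $r^2=\diag(\zeta^2,\zeta^{-2})$ are generated by $p^{\pm1},x^4,y^4$, so those of $\langle r^2,s\rangle$ form the ring $k[p^{\pm1},q]$. Since $r$ changes the signs of $p$ and $q$, the ring of $H$-invariants is $k[p^{\pm2},q/p]$. Thus $[V^\circ/H]=V^\circ/H$ is open in $\mathbb A^2$, and its Chow ring is $\Z$.

\item[(ii)] The element $s$ exchanges the two components of $Z_1$. By \eqref{eq:slice}, $[Z_1/H]\cong\Gm/\mu_8\cong\Gm$, whose Chow ring is $\Z$.

\item[(iii)] The element $r$ permutes the four components of $Z_2$ cyclically. The component $x=y$ has stabilizer $K$, with $s$ acting trivially and $-1$ freely. By \eqref{eq:slice}, $[Z_2/H]\cong\Gm\times B\langle s\rangle$. This is open in $\mathbb A^1\times B\langle s\rangle$, so its Chow ring is generated by $\gamma$.
\end{enumerate}

By (ii), (iii) and the projection formula, every class pushed forward from $Z_1$ or $Z_2$ lies in the image of $\alpha A$ or $\beta_1A$. By (i) and excision, these classes and $1$ span $\CH^*_H(V\smallsetminus0)$.
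\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Lemmas \ref{lem:relations} and \ref{lem:generators} give a surjection
\begin{equation}\label{eq:surjection}
\Lambda=\frac{\Z[\beta_1,\beta_2,\gamma]}{(2\beta_1,\ 2\gamma,\ 8\beta_2,\ \alpha\gamma,\ \alpha\beta_1)}\longrightarrow\CH^*(BH),
\end{equation}
where again $\alpha=\beta_1+\gamma$. The ring $\Lambda$ is generated by $\alpha,\gamma,\beta_2$, and satisfies $2\alpha=0$ and $\alpha^2=\alpha\gamma=0$. So each of its elements has the form
$$
\xi=P(\beta_2)+\alpha\,Q(\beta_2)+\gamma\,R(\gamma,\beta_2)
$$
for integer polynomials $P,Q,R$. Suppose that $\xi$ maps to zero.

First restrict to $\langle r\rangle\cong\mu_8$. There $V$ has Chern roots $t,3t$ and $\Gamma$ is trivial, so
$$
P(3t^2)+4t\,Q(3t^2)=0\quad\text{in }\Z[t]/(8t).
$$
Separating even and odd degrees, we get $P(0)=0$, $8\mid P$ and $2\mid Q$. Hence $\xi=\gamma R(\gamma,\beta_2)$ in $\Lambda$.

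Next restrict to $K$. The lines $x=\pm y$ diagonalize its action and identify it with $\mu_2\times\mu_2$. There $V$ has Chern roots $u,v$ and $\Gamma=\det V$, so
$$
(u+v)\,R(u+v,uv)=0\quad\text{in }\mathbb F_2[u,v].
$$
As $u+v$ and $uv$ are algebraically independent, $2\mid R$. Hence $\xi=0$.

Thus \eqref{eq:surjection} is an isomorphism, and $\CH^*(\R_2)\cong\Lambda$ by Proposition \ref{prop:reduction}. Together with Proposition \ref{prop:interpretation} below, this proves the theorem. \qed

\section{Interpretation of the generators}\label{sec:generators}

It remains to compare the classes pulled back from $BH$ with the geometric classes in Theorem \ref{thm:main}; compare \cite[\S4]{CIL}.

\begin{proposition}\label{prop:interpretation}
In $\CH^*(\R_2)$ we have $\lambda_1=\beta_1$, $\lambda_2=\beta_2$ and $c_1(\delta_*\cO_{\mathcal D})=c_1(\Gamma)$.
\end{proposition}

\begin{proof}
Put $\theta=(x\,dy-y\,dx)/z$. The differentials $x\theta$ and $y\theta$ on $C_f$ trivialize the Hodge bundle over $U$. The maps \eqref{eq:curves} multiply the numerator and the denominator of $\theta$ by $\det(g)$, so they preserve $\theta$. The Hodge bundle on $[U/H]$ is therefore associated with the representation $\langle x,y\rangle=V^\vee$. This gives $\lambda_2=\beta_2$ and $\lambda_1=-\beta_1=\beta_1$.

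By the proof of Lemma \ref{lem:pairs}, the effective divisor of $\omega\otimes\eta^\vee$ over $U$ consists of the two Weierstrass sections above $0$ and $\infty$. The element $r$ preserves each section, and $s$ exchanges them. So $\delta_*\cO_{\mathcal D}$ is associated with the permutation representation $1\oplus\Gamma$, whose first Chern class is $c_1(\Gamma)$.
\end{proof}

\end{document}
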